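\documentclass[10pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ah}{\widehat{\mathrm{A}}}
\newcommand{\ii}{\sqrt{-1}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Nonnegative curvature on Eschenburg spaces]{Moduli of nonnegatively curved metrics on Eschenburg spaces}
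\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Goodman, the moduli space of metrics of nonnegative sectional curvature has infinitely many path components for the two families of Eschenburg spaces that are circle bundles over six-dimensional biquotients. We prove this for every Eschenburg space, together with the same statement for positive Ricci curvature. The components are represented by metrics with uniformly bounded curvature and diameter, whose curvature is uniformly positive on a ball of fixed radius.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}\label{s0}

Let $M$ be a closed manifold. Write $\mM_{\sec\ge0}(M)$ and $\mM_{\Ric>0}(M)$ for the spaces of Riemannian metrics on $M$ with the indicated curvature condition, with the smooth topology, modulo diffeomorphisms. Kreck and Stolz \cite{KS93} combined the $\eta$-invariants of Atiyah, Patodi and Singer \cite{APS75} into an invariant $s(M,g)$ of metrics of positive scalar curvature. With it they found circle bundles over $\C P^2\times\C P^1$ for which $\mM_{\Ric>0}$ has infinitely many path components. The same holds for $\mM_{\sec\ge0}$ on these manifolds \cite{KPT05}, on their analogues in higher dimensions \cite{DKT18}, and on the Milnor spheres \cite{D17,Goo20}.

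Here we settle the corresponding question for the Eschenburg spaces \cite{E82}. These are the quotients $E_v$ of $\SU(3)$ by free circle actions
\begin{align}\label{action}
\zeta\cdot A=\diag(\zeta^{k_1},\zeta^{k_2},\zeta^{k_3})\,A\,\diag(\zeta^{l_1},\zeta^{l_2},\zeta^{l_3})^{-1},
\end{align}
where $v=(k;l)\in\Z^3\times\Z^3$ and $\sum k_i=\sum l_i$. They all carry metrics of nonnegative curvature, and they contain the classical infinite family of positively curved $7$-manifolds.

The closest earlier result is due to Goodman \cite{Goo20}. He proved that $\mM_{\sec\ge0}$ and $\mM_{\Ric>0}$ have infinitely many path components for certain sphere bundles and circle bundles studied by Escher and Ziller \cite{EZ14}. This covers the Aloff--Wallach spaces, where $l=0$, and the family $v=(a,b,a+b;0,0,2a+2b)$. It also covers those Eschenburg spaces that have been identified with one of these bundles by a comparison of invariants, as in \cite{EZ14}. A general Eschenburg space depends on four parameters and comes with no such bundle structure. To our knowledge the question has remained open in this generality.

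\begin{thm}\label{main}
For every Eschenburg space $E$, the moduli spaces $\mM_{\sec\ge0}(E)$ and $\mM_{\Ric>0}(E)$ have infinitely many path components.

More precisely, there are constants $D,\delta>0$ and metrics $g_1,g_2,\dots$ on $E$ such that
\begin{enumerate}
\item[(i)] $0\le\sec_{g_n}\le1$, $\Ric_{g_n}>0$ and $\diam(E,g_n)\le D$;
\item[(ii)] $\sec_{g_n}\ge\delta$ on some $g_n$-ball of radius $\delta$;
\item[(iii)] the numbers $s(E,g_n)$ form a nonconstant arithmetic progression.
\end{enumerate}
\end{thm}

The order of $H^4(E_v;\Z)$ is $|Q(v)|$, where $Q$ is a quadratic form of signature $(2,2)$. We move $v$ along a line $v+tc$ on which $Q$ is constant. For a suitable $c$, the spaces $E_{v+tc}$ are Seifert fibred over a single $6$-orbifold, and their Euler classes differ by multiples of a class of square zero. It follows that their diffeomorphism type recurs periodically, while $s$ is an affine function of $t$ on a progression. The base is always singular along a stratum of positive dimension, and such strata contribute to the slope of $s$. To rule out a cancellation, we choose $c$ of large height while keeping the isotropy groups of these strata bounded.

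Varying an Euler class by a class of square zero is the mechanism behind the examples in \cite{KS93,DKT18}, where the base is smooth. Orbifold fibrations of Eschenburg spaces were studied by Florit and Ziller \cite{FZ07}. Goette \cite{Goe14} used Seifert fibrations to compute $\eta$-invariants and diffeomorphism types of other $7$-manifolds. The reduction of $s$ modulo $\Z$ was computed by Kruggel \cite{Kr05} for Eschenburg spaces satisfying a coprimality hypothesis, called condition (C) in \cite{CEZ07}; neither his formula nor that hypothesis is needed below. Part (ii) is a uniform version of an observation of Kerin \cite{Ke12}, who showed that all Eschenburg spaces admit nonnegatively curved metrics with a point of positive curvature.

Section 1 collects the known results that we use. In Section 2 we construct the lines and the base orbifold, state the formula for $s$ along a line, and deduce Theorem \ref{main} from it. Section 3 proves that formula in two steps: a vanishing theorem in Section 3.1, and an analysis of the orbifold index formula in Section 3.2.

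Cohomology has rational coefficients unless stated otherwise. Characters of a torus are written additively, and $\gamma^\chi$ denotes the value of the character $\chi$ at $\gamma$.

\section{Eschenburg spaces and their invariants}\label{s1}

Section 1.1 recalls the topology and the standard metrics of Eschenburg spaces. Section 1.2 reviews the invariants of Kreck and Stolz, and Section 1.3 the index formulas of Kawasaki.

\subsection{Eschenburg spaces}\label{s11}

Put $G=\SU(3)$ and
\[
\Lambda=\Big\{(k;l)\in\Z^3\times\Z^3:\ \sum k_i=\sum l_i\Big\}.
\]
Let $\sigma_2$ be the second elementary symmetric polynomial. For $v=(k;l)$ and $v'=(k';l')$ in $\Lambda$, set
\begin{align}\label{form}
Q(v)=\sigma_2(k)-\sigma_2(l)=\tfrac12\big(|l|^2-|k|^2\big),\qquad (v,v')=l\cdot l'-k\cdot k'.
\end{align}
Then $Q(v+v')=Q(v)+(v,v')+Q(v')$. The vector $\one=(1,1,1;1,1,1)$ lies in the radical. The space
\[
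\mV=(\Lambda\otimes\Q)/\Q\one
\]
can be identified with the space of pairs with $\sum k_i=\sum l_i=0$. So $Q$ is nondegenerate of signature $(2,2)$ on $\mV$.

We call $v$ \emph{free} if the action (\ref{action}) is free. This means that for no prime $p$ is $k$ a permutation of $l$ modulo $p$. For $p=2$ it says that the numbers of odd entries in $k$ and $l$ differ by two. Hence $Q(v)$ is odd, and in particular
\begin{align}\label{Qnonzero}
Q(v)\ne0 .
\end{align}

A closed simply connected spin $7$-manifold $M$ is said to have \emph{type $r$}, where $r\geq1$, if $H^2(M;\Z)\cong\Z$ with generator $u$, $H^3(M;\Z)=0$, and $H^4(M;\Z)\cong\Z/r$ is generated by $u^2$. For free $v$, the manifold $E_v$ has type $|Q(v)|$; see \cite{E82} and \cite[Section 1]{EZ14}. As $G$ is $2$-connected, the Euler class of $G\to E_v$ generates $H^2(E_v;\Z)$.

Let $K\cong \mathrm{U}(2)$ be one of the three block subgroups of $G$. Start with a bi-invariant metric on $G$, and multiply it on the Lie algebra of $K$ by a factor in $(0,1]$. We call the resulting left-invariant metric $h$ \emph{admissible}, and \emph{strictly admissible} if the factor is less than $1$. All the actions (\ref{action}) are isometric for $h$. The next lemma is due to Eschenburg \cite{E82,E84}; see also the survey \cite{Z07}.

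\begin{lemma}\label{flat}
An admissible metric has nonnegative sectional curvature. The left translate to $\mathfrak{su}(3)$ of any plane of zero curvature is abelian. If the metric is strictly admissible and $K$ is the upper left block, then this translate contains $\ii\,\diag(1,1,-2)$ or $\ii\,(1-3\xi\xi^*)$ for some unit vector $\xi\in\C^2\times\{0\}$.
\end{lemma}

The centralizer of a nonzero element of $\mathfrak{su}(3)$ has dimension at most $4$. Therefore O'Neill's formula gives
\begin{align}\label{ricci}
\sec\ge0\quad\text{and}\quad\Ric>0
\end{align}
for the quotient of $(G,h)$ by any locally free isometric action of a torus of dimension at most two.

\subsection{Kreck--Stolz invariants}\label{s12}

Let $M$ be an oriented manifold of type $r$, and let $Y$ be a compact oriented manifold or orbifold with boundary $M$. Since $H^3(M)=H^4(M)=0$, the map $H^4(Y,M)\to H^4(Y)$ is an isomorphism. The intersection form thus becomes a pairing $\langle\cdot,\cdot\rangle_Y$ on $H^4(Y)$. For $y\in H^2(Y)$ and $p_1=p_1(Y)$, put
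\begin{align}\label{Phi}
\Phi(Y,y)=\frac{\langle p_1,p_1\rangle_Y}{896}-\frac{\langle p_1,y^2\rangle_Y}{48}+\frac{\langle y^2,y^2\rangle_Y}{24}-\frac{\sign(Y)}{224}.
\end{align}

There is a compact spin manifold $V$ with boundary $M$ such that $u$ extends to a class $z\in H^2(V;\Z)$ \cite{KS88}. The residues
\[
\mu_j(M)=\Phi(V,jz)\in\Q/\Z,\qquad j=0,1,2,
\]
depend only on $M$. The invariants $s_1,s_2,s_3$ of Kreck and Stolz are $\mu_0$, $\mu_1-\mu_0$ and $\mu_2-\mu_0$.

\begin{thm}[{\cite[Theorem 3.1]{KS91}; see also \cite[Section 2]{EZ14}}]\label{class}
Two oriented manifolds of the same type $r$ admit an orientation preserving diffeomorphism if and only if they have the same invariants $\mu_0,\mu_1,\mu_2$.
\end{thm}

Let $g$ be a metric of positive scalar curvature on $M$. Extend it to a metric on $V$ that is a product near the boundary, and let $\ind D_{V,g}$ be the index of the Dirac operator with the boundary condition of \cite{APS75}. The $s$-invariant of \cite{KS93} is given by
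\begin{align}\label{sdef}
s(M,g)=\ind D_{V,g}-\Phi(V,0)\in\Q;
\end{align}
see also \cite[Section 2.3]{DKT18}. It does not depend on $V$, and it is preserved by orientation preserving isometries.

\begin{prop}[{\cite[Section 2]{KS93}, \cite[Section 2.1]{DKT18}}]\label{separate}
The number $s(M,g)$ is constant along paths of metrics of positive scalar curvature. If $g$ and $g'$ satisfy $\sec\ge0$ and $\Ric>0$, and $|s(M,g)|\ne|s(M,g')|$, then they lie in different path components of both $\mM_{\sec\ge0}(M)$ and $\mM_{\Ric>0}(M)$.
\end{prop}

The assertion about $\mM_{\sec\ge0}$ rests on the theorem of B\"ohm and Wilking \cite{BW07} on the Ricci flow of nonnegatively curved metrics.

\subsection{Index formulas on orbifolds}\label{s13}

Let an oriented torus $S$ act with finite isotropy groups on a compact oriented manifold $Y$. Forms on the orbifold $Y/S$ are basic forms on $Y$. We integrate them by
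\begin{align}\label{integral}
\int_{Y/S}\alpha=\int_Y\alpha\wedge\vartheta,
\end{align}
where $\vartheta$ is an invariant form whose pull-back along each orbit map is the invariant volume form of $S$ of total volume one. The action need not be effective; the normalization (\ref{integral}) accounts for the order of the generic isotropy group. A character $\chi$ of $S$ defines a line orbibundle $L_\chi=(Y\times\C_\chi)/S$, and we also write $\chi$ for its first Chern class.

Let $X$ be a closed effective $8$-dimensional $\mathrm{Spin}^c$ orbifold, with determinant class $c_1$ and Dirac operator $D_X$. Let $H$ be a line orbibundle on $X$, and put $y=c_1/2+c_1(H)$. Assume that a neighbourhood of the singular set has the form $Y/S$, where $S$ acts effectively. For $\gamma\ne1$ in $S$ with $Y^\gamma\ne\emptyset$, put $F_\gamma=Y^\gamma/S$. Assume that $Y^\gamma$ is connected and that its normal bundle is an equivariant sum of complex line bundles. Denote their Chern classes on $F_\gamma$ by $x_\nu$, and the rotation angles of $\gamma$ on them by $\theta_\nu\in(0,2\pi)$.

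In this situation the theorems of Kawasaki \cite{Ka78,Ka81} read
\begin{align}
\ind(D_X\otimes H)&=\int_X\Ah(X)\exp(y)
+\sum_{\gamma\ne1}\epsilon_\gamma\int_{F_\gamma}\frac{\Ah(F_\gamma)\exp(y)}{\prod_\nu2\sinh\frac{x_\nu+\ii\,\theta_\nu}{2}},\label{KD}\\
\sign(X)&=\int_X\mathrm{L}(X)+\sum_{\gamma\ne1}\epsilon'_\gamma\int_{F_\gamma}\mathrm{L}(F_\gamma)\prod_\nu\coth\Big(x_\nu+\frac{\ii\,\theta_\nu}{2}\Big).\label{KS}
\end{align}
The constants $\epsilon_\gamma,\epsilon_\gamma'$ have absolute value one. They are determined by the orientations and by the action of $\gamma$ on the spinor bundle and on $H$ over $Y^\gamma$. Their values will play no role.

We also use the identity
\begin{align}\label{AL}
\Ah_2+\frac{\mathrm{L}_2}{224}=\frac{7p_1^2-4p_2}{5760}+\frac{7p_2-p_1^2}{10080}=\frac{p_1^2}{896}.
\end{align}

\section{Lines of Eschenburg spaces}\label{s2}

Fix a free vector $v=(k;l)$. In Section 2.1 we find lines through $v$ on which $Q$ is constant. Section 2.2 describes the orbifold attached to such a line, and Section 2.3 its singular strata. Section 2.4 contains the formula for $s$ and the proof of Theorem \ref{main}.

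\subsection{Null directions}\label{s21}

\begin{defn}\label{null}
A \emph{null direction} for $v$ is a vector $c=(k';l')\in\Lambda$ such that $Q(c)=(v,c)=0$ and $k'$ is not a permutation of $l'$. Its \emph{height} is
\[
P(c)=\sum_{i<j}(l_i'-l_j')^2 .
\]
\end{defn}

For instance, $(7,-7,0;3,5,-8)$ is a null direction for $(1,1,-2;0,0,0)$. For any null direction we have
\begin{align}\label{Qplane}
Q(av+bc)=a^2Q(v).
\end{align}
The polynomials $\prod(x-k'_i)$ and $\prod(x-l'_j)$ differ by a nonzero constant, so
\begin{align}\label{distinct}
k'_i\ne l'_j\quad\text{for all }i,j.
\end{align}
Subtract a rational multiple of $\one$ so that $k'$ and $l'$ have sum zero. Then $P(c)=3|l'|^2=3|k'|^2$. Hence $P(c)$ is a positive integer, it is a fixed multiple of the squared Euclidean norm of $c$ in $\mV$, and
\begin{align}\label{height}
(k'_i-l'_j)^2\le 2P(c)\quad\text{for all }i,j.
\end{align}

\begin{lemma}\label{conic}
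There are $a_0,a_1,a_2\in\Lambda$, linearly independent in $\mV$, such that $c(q)=a_0+qa_1+q^2a_2$ satisfies $Q(c(q))=(v,c(q))=0$ identically in $q$. For all large integers $q$, the vector $c(q)$ is a null direction, and $P(c(q))\to\infty$ as $q\to\infty$.
\end{lemma}

\begin{proof}
By (\ref{Qnonzero}), $Q$ is nondegenerate on the three-dimensional space $v^\perp\subset\mV$. For a permutation $\sigma$, the equations $k'_i=l'_{\sigma(i)}$ define a totally isotropic plane $\Pi_\sigma\subset\mV$. It meets the hyperplane $v^\perp$ nontrivially. It is not contained in $v^\perp$, since a nondegenerate ternary form has no totally isotropic plane. So $\Pi_\sigma\cap v^\perp$ is a line.

In particular $v^\perp$ is isotropic over $\Q$, and it splits off a hyperbolic plane. It therefore has a basis in which
\[
Q(x_0a_0+x_1a_1+x_2a_2)=\rho\,(x_1^2-x_0x_2),\qquad\rho\ne0.
\]
After multiplying the basis by an integer, we can lift it to $\Lambda$. The vectors $c(q)$ are isotropic and pairwise nonproportional in $\mV$. At most six of them lie in $\bigcup_\sigma\Pi_\sigma$, and their norms tend to infinity.
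\end{proof}

\subsection{The base orbifold}\label{s22}

Let $c=(k';l')$ be a null direction, and put $P=P(c)$. Let $S=S^1\times S^1$, with the two projections as characters $z$ and $w$. Set
\[
\kappa_i=k_iz+k_i'w,\qquad\lambda_j=l_jz+l_j'w,\qquad e_t=w-tz\quad(t\in\Z).
\]
Let $\gamma\in S$ act on $G$ by
\[
\gamma\cdot A=\diag(\gamma^{\kappa_1},\gamma^{\kappa_2},\gamma^{\kappa_3})\,A\,\diag(\gamma^{\lambda_1},\gamma^{\lambda_2},\gamma^{\lambda_3})^{-1}.
\]
The circle $\ker e_t=\{(\zeta,\zeta^t)\}$ then acts with weight vector $v+tc$.

The action of $S$ is locally free. Indeed, if the vector field generated by a real combination $av+bc$ has a zero, then the two halves of $av+bc$ are permutations of each other. So $Q(av+bc)=0$. This forces $a=0$ by (\ref{Qplane}), and then $b=0$ by Definition \ref{null}.

Thus $B=G/S$ is a closed $6$-dimensional orbifold, and we fix an orientation of it. Only finitely many elements of $S$ have fixed points in $G$. Let $m_0$ be a positive common multiple of their orders. If $\gamma\ne1$ has a fixed point, then
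\begin{align}\label{angle}
\gamma^{e_t}=\gamma^w\ne1\qquad\text{for all }t\in m_0\Z,
\end{align}
where the inequality holds because $v$ is free. Hence $v+tc$ is free for all $t\in m_0\Z$. From now on $t$ is restricted to this set.

Let $S$ act on the unit disc $D^2\subset\C$ by $e_t$, and put
\begin{align}\label{W}
W_t=(G\times D^2)/S .
\end{align}
This is the disc bundle of $L_{e_t}$ over $B$. It is an effective orbifold, and its singular set lies in the zero section. Its boundary is
\[
\partial W_t=G/\ker e_t=E_{v+tc}.
\]
We orient $W_t$ by $B$ and the complex structure of the fibre, and we give $E_{v+tc}$ the boundary orientation. By (\ref{Qplane}), all the manifolds $E_{v+tc}$ have type $|Q(v)|$. The Chern class of $L_z$ generates $H^2(E_{v+tc};\Z)$.

\begin{lemma}\label{base}
The orbifold $B$ is spin. The classes $z,w$ form a basis of $H^2(B)$, and
\begin{align}\label{ring}
z^2=0,\qquad I:=\int_Bzw^2\ne0,\qquad p_1(B)=Pw^2+P'zw
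\end{align}
for some integer $P'$. Multiplication by $e_t$ is an isomorphism $H^2(B)\to H^4(B)$.
\end{lemma}

\begin{proof}
Left translation gives an isomorphism of $S$-equivariant bundles
\begin{align}\label{TG}
TG\cong G\times\big(\R^2\oplus\C_{\lambda_1-\lambda_2}\oplus\C_{\lambda_2-\lambda_3}\oplus\C_{\lambda_3-\lambda_1}\big).
\end{align}
The three weights have sum zero, so $TG$ has an equivariant spin structure. The pull-back of $TB$ is a complement in $TG$ of an equivariantly trivial bundle of rank two. So $B$ is spin, and $p_1(B)=\sum_{i<j}(\lambda_i-\lambda_j)^2$.

The map $(A,\xi)\mapsto(A,A\xi)$ induces an isomorphism $\bigoplus L_{\lambda_j}\to\bigoplus L_{\kappa_i}$ over $B$. Comparing second Chern classes and using (\ref{Qplane}), we get $Q(v)z^2=0$. Hence $z^2=0$, and the formula for $p_1(B)$ follows.

As $G$ is $2$-connected, $z$ and $w$ form a basis of $H^2(B)$. We have $H^3(E_{v+tc})=H^4(E_{v+tc})=0$, so the Gysin sequence shows that $e_t:H^2(B)\to H^4(B)$ is bijective. Taking $t=0$, we see that $zw$ and $w^2$ span $H^4(B)$. The class $z$ is nonzero and annihilates $zw$. By Poincar\'e duality, $I\ne0$.
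\end{proof}

\subsection{The singular strata}\label{s23}

An element $\gamma\in S$ fixes $A\in G$ if and only if $A_{ij}=0$ whenever $\gamma^{\kappa_i}\ne\gamma^{\lambda_j}$. If $G^\gamma\neq\emptyset$, then the triples $(\gamma^{\kappa_i})$ and $(\gamma^{\lambda_j})$ agree up to order. According as they have three, two or one distinct entries, $G^\gamma$ is a $2$-torus, one of the nine submanifolds
\[
G_{ij}=\{A\in G:|A_{ij}|=1\}\cong\mathrm{U}(2),
\]
or all of $G$. So $F_\gamma=G^\gamma/S$ is connected of dimension $0$, $2$ or $6$. The normal bundle of $G^\gamma$ is the sum of those line bundles in (\ref{TG}) on which $\gamma$ acts nontrivially.

\begin{lemma}\label{degree}
For all $i,j$ we have $\big|\int_{G_{ij}/S}z\big|\le2P|I|$.
\end{lemma}

\begin{proof}
Let $\{i,i',i''\}=\{1,2,3\}$. Taking the $j$-th column is a submersion $G\to S^5$. So $G_{ij}$ is the transverse zero set of the equivariant map $A\mapsto(A_{i'j},A_{i''j})$. Up to sign, $G_{ij}/S$ is therefore Poincar\'e dual to $(\kappa_{i'}-\lambda_j)(\kappa_{i''}-\lambda_j)$. Since $z^2=0$,
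\[
\int_{G_{ij}/S}z=\pm(k'_{i'}-l'_j)(k'_{i''}-l'_j)\,I.
\]
Now apply (\ref{height}).
\end{proof}

Let $\Gamma_{ij}\subset S$ be the finite subgroup that acts trivially on $G_{ij}$, and put
\[
N(c)=\max_{i,j}|\Gamma_{ij}|.
\]
Every $\gamma$ with $\dim F_\gamma>0$ lies in one of the groups $\Gamma_{ij}$. The next lemma keeps these groups bounded as the height grows. It gives no bound at the zero-dimensional strata, and none will be needed.

\begin{lemma}\label{bounded}
Assume that $k_i\ne l_j$ for all $i,j$. Then $N(c(q))$ is bounded independently of $q$, for the null directions $c(q)$ of Lemma \ref{conic}.
\end{lemma}

\begin{proof}
Fix $i,j$. Let $\pi:\Lambda\otimes\C\to\C^4$ send $(x;y)$ to the four differences $x_{i'}-y_{j'}$ with $i'\ne i$, $j'\ne j$. The group $\Gamma_{ij}$ lies in the common kernel of the four characters $\kappa_{i'}-\lambda_{j'}$. So its order divides each $2\times2$ minor $\Delta_\alpha(q)\in\Z[q]$ of the matrix with rows $\pi(v)$ and $\pi(c(q))$.

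We claim that these minors have no common zero $q\in\C$. The kernel of $\pi$ is spanned by $\one$ and $c_{ij}=(\delta_i;\delta_j)$, where $\delta_1,\delta_2,\delta_3$ is the standard basis of $\Z^3$. A relation between the rows thus gives
\[
av+b\,c(q)=d\,c_{ij}\quad\text{in }\mV\otimes\C .
\]
Applying $Q$ gives $a^2Q(v)=0$, so $a=0$. Pairing with $v$ now gives $d\,(l_j-k_i)=0$, so $d=0$. Finally $c(q)\ne0$, so $b=0$. This proves the claim.

The minors therefore generate the unit ideal of $\Q[q]$. Clearing denominators, we find $A_\alpha\in\Z[q]$ and a positive integer $N_{ij}$ with $\sum_\alpha A_\alpha\Delta_\alpha=N_{ij}$. Then $|\Gamma_{ij}|$ divides $N_{ij}$ for every $q$.
\end{proof}

\subsection{Main result}\label{s24}

For an admissible metric $h$, let $h_t$ be the quotient metric on $E_{v+tc}$. It satisfies (\ref{ricci}).

\begin{thm}\label{line}
Let $v$ be free, let $c$ be a null direction for $v$, and let $P$ and $I$ be as in Section \ref{s22}. There are a positive multiple $m$ of $m_0$ and a rational number $\beta$ with the following properties.
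\begin{enumerate}
\item[(a)] For $t\in m\Z$, there is an orientation preserving diffeomorphism $E_v\to E_{v+tc}$.
\item[(b)] For $t\in m\Z$ and every admissible metric $h$,
\[
s(E_{v+tc},h_t)=s(E_v,h_0)-\beta t .
\]
\item[(c)] If $N(c)\le N$, then
\[
\Big|\beta-\frac{IP^2}{896}\Big|\le C_N\,|I|\,P,
\]
where $C_N$ depends only on $N$.
\end{enumerate}
\end{thm}

Theorem \ref{line} is proved in Section \ref{s3}. We first derive Theorem \ref{main} from it.

\begin{proof}[Proof of Theorem \ref{main}]
Write $E=E_v$. By Lemma \ref{conic}, $v$ has a null direction $c$. By (\ref{distinct}) and Theorem \ref{line}(a), we may replace $v$ by $v+tc$ for a large $t\in m\Z$ and so assume that $k_i\ne l_j$ for all $i,j$.

For this new $v$, Lemmas \ref{conic} and \ref{bounded} give null directions of arbitrarily large height with $N(c)\le N$, where $N$ is fixed. Choose one with $P>896\,C_N$, and let $m$ and $\beta$ now refer to it. Since $I\ne0$, Theorem \ref{line}(c) shows that $\beta\ne0$.

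The numbers $d_i=k'_i-l'_i$ are nonzero by (\ref{distinct}), and their sum is zero. So two of them have the same sign; we number the indices so that $d_1d_2>0$. Let $h$ be strictly admissible for the upper left block. Let $g_n$ be the pull-back to $E$ of $h_t$, for $t=(n+n_0)m$, under the diffeomorphism of Theorem \ref{line}(a). Here $n_0$ is a large integer. Then (iii) follows from Theorem \ref{line}(b).

For (i), note that $\diam(E,g_n)\le\diam(G,h)$, and that (\ref{ricci}) holds. Let $Z$ be the vector field on $G$ generated by a nonzero element of the Lie algebra of $S$. It has no zeros. For orthonormal $X,Y\perp Z$, the correction term in O'Neill's formula is $\frac34\,|dZ^\flat(X,Y)|^2/|Z|^2$. This is unchanged when $Z$ is multiplied by a constant, so by compactness it is bounded independently of $Z$. After rescaling $h$ we have $\sec_{g_n}\le1$ for all $n$.

For (ii), consider the field generated by $c$. Its value at the identity is $\ii\,\diag(d_1,d_2,d_3)$. Up to a positive factor, its inner products with the vectors in Lemma \ref{flat} are
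\[
3(d_1+d_2)\quad\text{and}\quad-3\big(d_1|\xi_1|^2+d_2|\xi_2|^2\big).
\]
Neither vanishes. So every plane at the identity orthogonal to this field has positive curvature. By compactness, a positive lower bound persists on a ball about the identity and for all generators close to $c$. Now $(v+tc)/t\to c$ as $t\to\infty$. A Riemannian submersion of closed manifolds maps balls onto balls of the same radius, and it does not decrease the curvature of horizontal planes. This gives (ii) when $n_0$ is large.

By (iii), the numbers $|s(E,g_n)|$ take infinitely many values. Proposition \ref{separate} now gives the statement on the moduli spaces.
\end{proof}

\begin{rem}
The strata of positive dimension cannot be avoided by a choice of $c$. Since $Q(c)$ is even, $k'$ and $l'$ have the same number of odd entries. So the involution $(1,-1)\in S$ fixes one of the submanifolds $G_{ij}$.
\end{rem}

\begin{rem}
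Theorem \ref{main} makes no assertion about metrics whose sectional curvature is positive everywhere. For each $r$, only finitely many Eschenburg spaces of type $r$ are positively curved in an admissible metric \cite{CEZ07}.
\end{rem}

\section{Proof of Theorem \ref{line}}\label{s3}

We compute the invariants of $E_{v+tc}$ from the orbifold $W_t$. Section 3.1 shows that its Dirac operator has index zero, which removes the unknown integer from the formula for $s$. Section 3.2 shows that the remaining terms are affine in $t$ and estimates their slopes.

\subsection{Vanishing of the index}\label{s31}

Fix $t\in m_0\Z$ and an admissible metric $h$. Write $E=E_{v+tc}$, $W=W_t$ and $L=L_{e_t}$. The tangent bundle of $W$ is the pull-back of $TB\oplus L$. So the spin structure of $B$ and the complex structure of $L$ define a $\mathrm{Spin}^c$ structure on $W$, whose determinant is the pull-back of $L$. Away from the zero section, this pull-back has a tautological trivialization.

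The following proposition adapts to our orbifold the treatment of disc bundles in \cite[Section 4]{KS93}.

\begin{prop}\label{vanish}
There are a metric on $W$ and a connection on the determinant line bundle with the following properties. Near the boundary, the metric is a product and the connection is trivial. The boundary metric $g'$ is joined to $h_t$ by a path of metrics of positive scalar curvature. The $\mathrm{Spin}^c$ Dirac operator of $W$ has Atiyah--Patodi--Singer index zero.
\end{prop}

\begin{proof}
The circle $S/\ker e_t\cong\R/2\pi\Z$ acts isometrically and locally freely on $(E,h_t)$. So
\[
h_t=g_B+\ell^2\theta^2,
\]
where $g_B$ is the quotient metric on $B$, $\theta$ is a connection form, and $\ell$ is a positive function on $B$. By (\ref{ricci}), $\scal_B>0$. Put $\omega=d\theta$. For any positive function $f$ on $B$, the standard formula for circle bundles gives
\begin{align}\label{KK}
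\scal(g_B+f^2\theta^2)=\scal_B-2\,\frac{\Delta f}{f}-\frac12f^2|\omega|^2,
\end{align}
with $\Delta=\operatorname{div}\operatorname{grad}$.

We first deform the boundary metric as in \cite{C73}. For $\tau>0$ put
\[
\ell_\tau=\frac{\ell\tau}{\sqrt{\ell^2+\tau^2}} .
\]
The metric $g_B+\ell_\tau^2\theta^2$ is a Riemannian quotient of the product of $(G,h)$ with a circle of radius $\tau$, so it has $\sec\ge0$. The horizontal spaces contain the six-dimensional normal spaces of the $S$-orbits in $G$. By Lemma \ref{flat}, these contain planes of positive curvature. Hence the scalar curvature is positive for every $\tau$.

As $\tau\to\infty$, these metrics tend to $h_t$. As $\tau\to0$, we have $\ell_\tau/\tau\to1$ in $C^2$. For small $\tau$, formula (\ref{KK}) shows that the scalar curvature stays positive when $f$ moves linearly from $\ell_\tau$ to the constant $\tau$. So $g_B+\tau^2\theta^2$ is joined to $h_t$ as required, for all small $\tau$.

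Next, identify the complement of the zero section in $W$ with $(0,R]\times E$, with radial coordinate $\rho$. We use the metric
\[
d\rho^2+g_B+f(\rho)^2\theta^2 .
\]
In the tautological trivialization, the connection pulled back from $B$ has connection form $\pm\ii\,\theta$. We replace it by $\pm\ii\,a(\rho)\theta$. The functions $f$ and $a$ are specified below, with $0\le a\le1$. Up to the factor $\pm\ii$, the curvature of the new connection is $a'\,d\rho\wedge\theta+a\,\omega$.

Put $b_0=\frac14\min\scal_B>0$. Let $C_0>0$ bound both $|\omega|$ and the norm of Clifford multiplication by $\omega$. The Lichnerowicz formula \cite[Appendix D]{LM89} reads $D^2=\nabla^*\nabla+\mathcal R$, where $\mathcal R$ is a quarter of the scalar curvature plus half the Clifford action of the curvature of the connection. Applying (\ref{KK}) over $(0,R]\times B$, we get
\begin{align}\label{lich}
\mathcal R\ge b_0+\frac{-f''-|a'|}{2f}-\frac{C_0^2f^2}{8}-\frac{C_0\,a}{2}.
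\end{align}

Choose a smooth function $\varphi:[0,\infty)\to[0,1]$ that equals $\sin$ near $0$, satisfies $\varphi''<0$ on $(0,1)$, and is constant on $[1,\infty)$. For small $\eta,\varepsilon>0$ and large $R$, put
\[
f(\rho)=\varepsilon\varphi(\rho/\varepsilon),\qquad a=(1-\eta)f'+\eta\,\chi .
\]
Here $\chi:[0,R]\to[0,1]$ is smooth, equals $1$ on $[0,\varepsilon]$, vanishes near $R$, and satisfies $|\chi'|\le2/R$. Near $\rho=0$ we have $f=\varepsilon\sin(\rho/\varepsilon)$, and $a-1$ is a smooth function of $\rho^2$ vanishing at $0$. So the metric and the connection extend smoothly over the zero section. Near $\rho=R$, $f$ is constant and $a=0$.

We now choose $\eta$, $\varepsilon$ and $R$, in this order. First take $\eta<1$ with $C_0\eta\le b_0/4$. On the compact interval where $\varphi'\ge\eta$, the function $-\varphi''/\varphi$ has a lower bound $b_1>0$. Take $\varepsilon$ so small that
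\[
\frac{\eta\, b_1}{\varepsilon^2}\ge C_0,\qquad\frac{C_0^2\varepsilon^2}{8}\le\frac{b_0}{4},
\]
and that the first part of the proof applies to $\tau=\varepsilon\varphi(1)$. Finally take $R$ so large that $\eta/(R\tau)\le b_0/4$.

The third term in (\ref{lich}) is at least $-b_0/4$ everywhere. For $\rho\le\varepsilon$, the second term equals $-\eta f''/(2f)\ge0$. Where $f'\ge\eta$, it is at least $C_0/2$ and absorbs the fourth term. Where $f'\le\eta$, we have $a\le2\eta$, so the fourth term is at least $-b_0/4$. For $\rho\ge\varepsilon$ we have $f'=0$, and the second term is at least $-b_0/4$. Altogether $\mathcal R\ge b_0/4$ on $W$.

The boundary operator is the spin Dirac operator of $g'=g_B+\tau^2\theta^2$, which is invertible. So the index equals the $L^2$-index on $W$ with a half-infinite cylinder attached \cite{APS75}. The bound on $\mathcal R$ holds on the cylinder as well, and there are no nonzero $L^2$ harmonic spinors. The index is therefore zero.
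\end{proof}

\subsection{Dependence on the parameter}\label{s32}

For $t\in m_0\Z$, choose a compact spin manifold $V_t$ with boundary $E_{v+tc}$ over which the line bundle $L_z$ extends. Form the closed orbifold
\[
X_t=W_t\cup(-V_t).
\]
The tautological trivialization reduces the $\mathrm{Spin}^c$ structure of $W_t$ to a spin structure near the boundary. The boundary has only one spin structure. So $X_t$ has a $\mathrm{Spin}^c$ structure whose determinant class is $e_t$ on $W_t$ and $0$ on $V_t$. The bundle $L_z$ extends to $X_t$.

By (\ref{angle}) and Section \ref{s23}, formulas (\ref{KD}) and (\ref{KS}) apply to $X_t$, with $F_\gamma=G^\gamma/S$. The normal bundle of $F_\gamma$ in $W_t$ is the sum of its normal bundle in $B$ and $L_{e_t}$. For $j=0,1,2$, let $R_j(t)$ be the sum over $\gamma\ne1$ in (\ref{KD}) with $H=L_z^j$, plus $1/224$ times the sum over $\gamma\neq1$ in (\ref{KS}). Put
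\begin{align}\label{Fj}
\Psi_j(t)=\Phi\big(W_t,\tfrac12e_t+jz\big)+R_j(t).
\end{align}

\begin{prop}\label{formula}
For $t\in m_0\Z$, the numbers $\Psi_j(t)$ are rational, and
\[
\mu_j(E_{v+tc})\equiv\Psi_j(t)\pmod\Z,\qquad s(E_{v+tc},h_t)=-\Psi_0(t).
\]
\end{prop}

\begin{proof}
The boundary has no rational cohomology in degrees $3$ and $4$. Hence $H^4(X_t)=H^4(W_t)\oplus H^4(V_t)$, and the intersection form of $X_t$ is $\langle\cdot,\cdot\rangle_{W_t}-\langle\cdot,\cdot\rangle_{V_t}$. In particular, $\sign(X_t)=\sign(W_t)-\sign(V_t)$. Add $1/224$ times (\ref{KS}) to (\ref{KD}), and use (\ref{AL}) and (\ref{Phi}). This gives
\begin{align}\label{closed}
\ind(D_{X_t}\otimes L_z^j)=\Psi_j(t)-\Phi(V_t,jz).
\end{align}
The rationality and the congruence follow.

Now equip $W_t$ with the data of Proposition \ref{vanish}, and extend $g'$ over $V_t$. The Dirac operator on the common boundary is invertible. So the index on $X_t$ is the sum of the Atiyah--Patodi--Singer indices on $W_t$ and $-V_t$. This is the splitting theorem \cite[Section 8]{BB12}. Its proof deforms only the boundary condition along the separating hypersurface, which here lies in the smooth part of $X_t$. The splitting also follows from the orbifold version of the Atiyah--Patodi--Singer theorem \cite{Fa07}.

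By Proposition \ref{vanish}, we obtain $\ind D_{X_t}=-\ind D_{V_t,g'}$. Together with (\ref{sdef}), (\ref{closed}) and Proposition \ref{separate}, this yields
\[
s(E_{v+tc},h_t)=s(E_{v+tc},g')=-\ind D_{X_t}-\Phi(V_t,0)=-\Psi_0(t).\qedhere
\]
\end{proof}

We treat the two terms of (\ref{Fj}) separately.

\begin{lemma}\label{smooth}
The function $t\mapsto\Phi(W_t,\frac12e_t+jz)$ is affine on $m_0\Z$. For $j=0$, its slope is
\begin{align}\label{mainslope}
\Big(\frac{P^2}{896}+\frac{P}{336}+\frac1{224}\Big)I.
\end{align}
\end{lemma}

\begin{proof}
Identify $H^*(W_t)$ with $H^*(B)$, and omit the subscript of the pairing. By the Thom isomorphism,
\begin{align}\label{thom}
\langle e_tx,\alpha\rangle=\int_Bx\,\alpha\qquad\text{for }x\in H^2(B),\ \alpha\in H^4(B).
\end{align}
By Lemma \ref{base}, this form is nondegenerate of rank two, and $e_tz$ is a nonzero isotropic vector. So $\sign(W_t)=0$.

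Put $p=p_1(B)$, so that $p_1(W_t)=p+e_t^2$. Since $z^2=0$,
\[
p=e_t\big(Pw+(P'+tP)z\big),\qquad\big(\tfrac12e_t+jz\big)^2=e_t\big(\tfrac14e_t+jz\big).
\]
By (\ref{thom}), each pairing in (\ref{Phi}) is the integral of a polynomial in $w$, $z$ and $tz$. It is affine in $t$, again because $z^2=0$.

With $J=\int_Bw^3$, we find
\begin{align*}
\langle p,p\rangle&=P^2J+2PP'I+tP^2I,\\
\langle p,e_t^2\rangle&=PJ+P'I-tPI,\\
\langle e_t^2,e_t^2\rangle&=J-3tI.
\end{align*}
The slope for $j=0$ is therefore
\[
\Big(\frac{P^2-2P-3}{896}+\frac{P+3}{192}-\frac{3}{384}\Big)I,
\]
which equals (\ref{mainslope}).
\end{proof}

\begin{lemma}\label{singular}
The functions $R_j(t)$ are affine on $m_0\Z$. If $N(c)\le N$, then the slope of $R_0$ has absolute value at most $C'_N|I|P$, where $C'_N$ depends only on $N$.
\end{lemma}

\begin{proof}
Let $\gamma\ne1$ have a fixed point in $G$. By (\ref{angle}), it acts on $L_{e_t}$ by an angle $\theta_\gamma\in(0,2\pi)$ that is independent of $t$. Its action on the spinor bundle over $G^\gamma$ is then independent of $t$ too, and so are the constants $\epsilon_\gamma$ and $\epsilon_\gamma'$.

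It follows that the terms of $\gamma$ in (\ref{KD}) and (\ref{KS}) have the form $\int_{F_\gamma}\alpha\,\psi(e_t)$. Here $\alpha\in H^{\mathrm{even}}(F_\gamma;\C)$ does not depend on $t$, and $\psi$ is the Taylor series at $0$ of
\[
\frac{\exp(x/2)}{2\sinh\frac{x+\ii\,\theta_\gamma}{2}}\qquad\text{or}\qquad\coth\Big(x+\frac{\ii\,\theta_\gamma}{2}\Big),
\]
respectively. Since $z^2=0$, we have $\psi(e_t)=\psi(w)-tz\,\psi'(w)$. So each term is affine in $t$, with slope
\begin{align}\label{sector}
-\int_{F_\gamma}z\,\alpha\,\psi'(w).
\end{align}

Now let $j=0$. If $\dim F_\gamma=0$, then (\ref{sector}) vanishes for reasons of degree. There are at most $9N$ other elements $\gamma$, and each has order at most $N$. Their rotation angles lie in a finite subset of $(0,2\pi)$ that depends only on $N$. Hence $\psi'(0)$, $\psi'''(0)$ and the degree zero part $\alpha_0$ of $\alpha$ are bounded in terms of $N$.

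If $\dim F_\gamma=2$, then (\ref{sector}) equals $-\alpha_0\,\psi'(0)\int_{F_\gamma}z$. Lemma \ref{degree} gives the required bound.

If $\dim F_\gamma=6$, then $F_\gamma=B$ and $\alpha=\alpha_0(1+\nu\,p_1(B))$, with $\nu=-1/24$ in (\ref{KD}) and $\nu=1/3$ in (\ref{KS}). By (\ref{ring}), the slope (\ref{sector}) equals
\[
-\alpha_0\Big(\tfrac12\psi'''(0)+\nu P\,\psi'(0)\Big)I .
\]
As $P\ge1$, this also satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
By Lemmas \ref{smooth} and \ref{singular},
\[
\Psi_j(t)=\Psi_j(0)+\beta_jt\qquad\text{for }t\in m_0\Z,\ j=0,1,2.
\]
The slopes $\beta_j$ are rational by Proposition \ref{formula}. Choose a positive multiple $m$ of $m_0$ such that all three numbers $m\beta_j$ are integers, and put $\beta=\beta_0$.

For $t\in m\Z$, Proposition \ref{formula} shows that $E_{v+tc}$ and $E_v$ have the same invariants $\mu_j$. Both have type $|Q(v)|$, so Theorem \ref{class} gives (a). The formula for $s$ in Proposition \ref{formula} gives (b). Finally, (c) follows from (\ref{mainslope}) and Lemma \ref{singular}, with $C_N=C'_N+1$.
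\end{proof}

\end{document}
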